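\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Ho}{\overline H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{An elementary proof of continuous dependence for the ergodic Bellman equation, with an application to homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marchi proved that the normalized periodic solution of a uniformly elliptic ergodic Bellman equation is a Lipschitz function of the coefficients in the uniform norm. We give a direct proof, with computable constants, which uses neither the Evans--Krylov theorem nor the Krylov--Safonov theory. It consists of doubling the variables and integrating the area formula over the opening of a touching paraboloid. Convexity of the operator plays no role. We then give short derivations of Marchi's $C^2$ estimate and of his rate of convergence in periodic homogenization.
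\end{abstract}

\begin{description}
\item[MSC 2020:] 35B27, 35B30, 35J60, 49L25.
\item[Keywords:] Ergodic problem, Bellman equation, continuous dependence, viscosity solutions, area formula, homogenization.
\end{description}

\section{Introduction}

Consider a uniformly elliptic Bellman operator, periodic in $x$,
\begin{equation}\label{H}
H(x,p,X)=\max_{\alpha\in A}\{-\tr(a(x,\alpha)X)-f(x,\alpha)\cdot p-\ell(x,\alpha)\}.
\end{equation}
The unknowns of its \emph{ergodic problem} are a constant $U$ and a periodic function $v$ such that
\[
H(x,Dv,D^2v)=U\quad\text{in }\R^n,\qquad v(0)=0.
\]
The problem describes stochastic control with long-run average cost, and it is the cell problem of periodic homogenization. Its solvability is classical \cite{AL,Ev}. The main theorem of Marchi's paper \cite[Theorem 2.1]{M} says that $v$ is a Lipschitz function of $(a,f,\ell)$ in the uniform norm. The constant for $a$ and $f$ grows at most linearly with the Lipschitz norm of $\ell$, and the constant for $\ell$ is independent of that norm. Earlier estimates concerned the constant $U$ \cite{AB,M12}, or a fixed diffusion matrix \cite{CCM}.

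The proof in \cite{M} goes through discounted equations and two compactness arguments, each closed by the strong maximum principle. It needs two deep results. The Evans--Krylov estimate, in Safonov's form \cite{Sa}, bounds the error $\tr((a_1-a_2)D^2v_2)$ caused by a change of diffusion. The Krylov--Safonov theory then turns a small error into a small oscillation. The compactness arguments can be replaced by the Harnack inequality, which Kim and Lee \cite{KL} use to bound the oscillation of correctors. This gives the shortest route known to us from the literature, but it still rests on both results.

The proof below needs neither, and it works directly on the ergodic equation. It has two steps.

First, we compare $v_1(x)$ with $v_2(y)$, penalizing $|x-y|$ at the scale of the perturbation. The resulting function satisfies an extremal inequality whose error involves only the Lipschitz constants of the solutions, so second derivatives never have to be estimated. The devices in this step are known. Doubling of variables is the usual approach to continuous dependence for parabolic equations \cite{JK}, and it was applied to the constant $U$ in \cite{M12}. Extremal inequalities for differences of solutions are in \cite[Chapter 5]{CC}. The Lipschitz bound, which we reprove, is the argument of Ishii and Lions \cite{IL}, written as a coupling by reflection; see \cite{PP}, and \cite{LN} for the periodic case.

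Second, we show that a periodic subsolution of the extremal inequality is close to its maximum on two thirds of the cell. Two such sets must meet, and the theorem follows. This measure estimate is a known consequence of the weak Harnack inequality; our contribution is a short direct proof. We slide paraboloids, following Cabr\'e \cite{Ca} and Savin \cite{Sav}. The closest work is that of Mooney \cite{Mo} (see \cite{Sen} for parabolic equations), who removed localization and coverings from the Krylov--Safonov theory by means of convex envelopes and an induction on the opening. We use no envelopes and no induction: we integrate the area formula against $dt/t$, where $t$ is the opening. This gives logarithmic decay of the level sets in place of Mooney's power decay, which is enough here.

Thus the external tools in the proof of the main theorem are the theorem on sums, Alexandrov's theorem and the area formula. Each is stated where it is used.

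\medskip
Two further results are obtained in \cite{M}: a $C^2$ estimate for differentiable operators, and the homogenization rate $\e^\theta$ when the effective solution is $C^{2,\theta}$, which improves on \cite{CM}. (Sprekeler and Tran \cite{ST} recently obtained this rate for a class of Isaacs equations under a Cordes condition.) We recover both. Regularity theory enters only at this stage, where the statements themselves involve second derivatives.

\medskip
Section \ref{s2} contains the continuous dependence estimates, and Section \ref{s3} the rate of convergence.

\medskip
\noindent\textbf{Notations.} Periodic means $\Z^n$-periodic. Solutions, subsolutions and supersolutions are continuous and understood in the viscosity sense \cite{CIL}. Vectors and matrices carry the Euclidean norm $|\cdot|$. We put $Q=[0,1)^n$, and for a periodic set $E$ we write $|E|$ for the measure of $E\cap Q$. Finally, $\osc w=\max w-\min w$, $s\wedge t=\min\{s,t\}$, and $[\,\cdot\,]_{1,\mathcal K}$ is the Lipschitz seminorm on $\mathcal K$.

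\section{Continuous dependence estimates for the ergodic problem}\label{s2}

For $i=1,2$, let $H_i$ be the operator \eqref{H} with coefficients $a_i,f_i,\ell_i$, and consider
\begin{equation}\label{E}
H_i(x,Dv_i,D^2v_i)=U_i\quad\text{in }\R^n,\qquad v_i\text{ periodic},\qquad v_i(0)=0.
\end{equation}
The hypotheses are those of \cite{M}:
\begin{itemize}
\item[(A1)] the control set $A$ is compact and metric;
\item[(A2)] $a_i$ is symmetric and $a_i\ge\nu I$, with $\nu>0$;
\item[(A3)] the coefficients are periodic in $x$. Uniformly in $\alpha$, the functions $a_i,f_i$ are bounded by $K$ and $L$-Lipschitz in $x$, while $\ell_i$ is bounded by $K_{\ell_i}$ and $L_{\ell_i}$-Lipschitz in $x$.
\end{itemize}
A constant is \emph{structural} if it depends only on $n,\nu,K,L$. For $g=a,f,\ell$ we set
\[
\Delta_g(x,y)=\sup_\alpha|g_1(x,\alpha)-g_2(y,\alpha)|,\qquad \delta_g=\sup_x\Delta_g(x,x),
\]
and we introduce the extremal operator
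\[
G(p,X)=\min_{\nu I\le b\le KI}\{-\tr(bX)\}-K|p|.
\]
We need three facts. They are proved in full at the end of the section.

\begin{Proposition}\label{P}
There are structural constants $C_0,C_1\ge1$ such that the following hold.
\begin{itemize}
\item[(i)] Let $v_1$ be a subsolution of $H_1=U_1$ and $v_2$ a supersolution of $H_2=U_2$. Suppose that $v_1(x')-v_2(y')-\phi(x')-\psi(x'-y')$ has a local maximum at $(x,y)$, where $\phi$ is $C^2$ near $x$ and $\psi$ is $C^2$ near $x-y$. Put $q=D\psi(x-y)$ and $Z=D^2\psi(x-y)$, and let $Z\le\kappa I$ with $\kappa\ge0$. If $\zeta\in\R^n$ is zero or a unit vector, then
\[
G(D\phi(x),D^2\phi(x))\le U_1-U_2+\frac{\kappa}{2\nu}\Delta_a^2+|q|\Delta_f+\Delta_\ell+2\nu\,\zeta\cdot Z\zeta,
\]
where each $\Delta_g$ is evaluated at $(x,y)$.
\item[(ii)] Every solution $v_i$ of \eqref{E} is Lipschitz with constant $C_1\|\ell_i\|_\infty$.
\item[(iii)] If $\rho>0$ and $w$ is a periodic subsolution of $G(Dw,D^2w)=\rho$, then
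\[
|\{w\ge\max w-C_0\rho\}|\ge 2/3.
\]
\end{itemize}
\end{Proposition}

The main theorem is the following \cite[Theorem 2.1]{M}.

\begin{Theorem}\label{T1}
Let $(v_i,U_i)$ solve \eqref{E} for $i=1,2$, and put $C_\ell=1+(K_{\ell_1}+L_{\ell_1})\wedge(K_{\ell_2}+L_{\ell_2})$. Then, for a structural constant $C$,
\[
\|v_1-v_2\|_\infty+|U_1-U_2|\le C\,C_\ell\,(\delta_a+\delta_f)+C\,\delta_\ell .
\]
In particular, the solution of \eqref{E} is unique.
\end{Theorem}

\begin{proof}
Put $\Lambda=C_1(C_\ell+\delta_\ell)$. Both $\ell_i$ are bounded by $C_\ell+\delta_\ell$, so both $v_i$ are $\Lambda$-Lipschitz by (ii). Moreover, at least one $\ell_i$ is $\Lambda$-Lipschitz. Fix $d>\delta_a+\delta_f$ and, for $\{i,j\}=\{1,2\}$, define the continuous periodic function
\[
w_i(x)=\max_{y\in\R^n}\Big\{v_i(x)-v_j(y)-\frac\Lambda d|x-y|^2\Big\}.
\]
Comparison with $y=x$ shows that every maximizer satisfies $|x-y|\le d$, and that
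\begin{equation}\label{close}
v_i-v_j\le w_i\le v_i-v_j+\Lambda d.
\end{equation}

Suppose that $\phi\in C^2$ and that $w_i-\phi$ has a local maximum at $x$. Let $y$ be a maximizer for $w_i(x)$. We apply (i) to the pair $(v_i,v_j)$, with $\psi=\Lambda|\cdot|^2/d$ and $\zeta=0$. Here
\[
\kappa=2\Lambda/d,\qquad |q|\le2\Lambda,\qquad \Delta_a,\Delta_f\le(1+L)d,\qquad \Delta_\ell\le\delta_\ell+\Lambda d.
\]
Hence, in the viscosity sense,
\[
G(Dw_i,D^2w_i)\le U_i-U_j+\rho,\qquad
\rho:=\Big(\frac{(1+L)^2}{\nu}+2L+3\Big)\Lambda d+\delta_\ell .
\]
Testing with $\phi=0$ at a maximum point of each $w_i$ gives $|U_1-U_2|\le\rho$. So $w_1$ and $w_2$ are both subsolutions of $G=2\rho$.

By (iii), the two sets $\{w_i\ge\max w_i-2C_0\rho\}$ have a common point $z$. Using \eqref{close} twice,
\[
\osc(v_1-v_2)\le\max w_1+\max w_2\le w_1(z)+w_2(z)+4C_0\rho\le2\Lambda d+4C_0\rho .
\]
This bounds $\|v_1-v_2\|_\infty$, because $v_1-v_2$ vanishes at $0$. To conclude, let $d\downarrow\delta_a+\delta_f$ and note that, since $\delta_a+\delta_f\le4K$,
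\[
\Lambda(\delta_a+\delta_f)\le C_1C_\ell(\delta_a+\delta_f)+4KC_1\delta_\ell .\qedhere
\]
\end{proof}

We turn to the $C^2$ estimate \cite[Theorem 2.2]{M}. Let $K_\ell,L_\ell$ be constants in (A3) valid for both $\ell_1$ and $\ell_2$. The Evans--Krylov estimate (\cite[Theorem 1.1]{Sa}; see also \cite[Chapter 8]{CC}) states that
\[
\|v_i\|_{C^{2,\theta}(\R^n)}\le C(\|v_i\|_\infty+|U_i|+K_\ell+L_\ell)
\]
for structural $C$ and $\theta\in(0,1)$. Testing at the extrema of $v_i$ gives $|U_i|\le K_\ell$, and (ii) gives $\|v_i\|_\infty\le\sqrt n\,C_1K_\ell$. Therefore
\begin{equation}\label{R}
\|v_i\|_{C^{2,\theta}(\R^n)}\le R\qquad(i=1,2),
\end{equation}
where $R$ is a structural multiple of $1+K_\ell+L_\ell$. Fix any such $R$, and let $\mathcal K=\{(x,p,X):|p|\le R,\ |X|\le R\}$.

\begin{Theorem}\label{T2}
Suppose in addition that $\|H_i\|_{C^{1,\theta'}(\mathcal K)}\le K_H$ for $i=1,2$ and some $\theta'\in(0,1]$. Then
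\[
\|v_1-v_2\|_{C^2(\R^n)}\le C(\delta_a+\delta_f+\delta_\ell)+[H_1-H_2]_{1,\mathcal K},
\]
where $C$ depends only on $n,\nu,K,L,K_\ell,L_\ell,K_H,\theta'$.
\end{Theorem}

\begin{proof}
Put $w=v_1-v_2$, $\delta=\delta_a+\delta_f+\delta_\ell$ and $\beta=\theta\theta'/2$. Subtracting the equations gives
\[
-\tr(bD^2w)-c\cdot Dw=g:=U_1-U_2-(H_1-H_2)(x,Dv_2,D^2v_2),
\]
where
\[
(b,c)=-\int_0^1(D_XH_1,D_pH_1)(x,Dv_2+sDw,D^2v_2+sD^2w)\,ds .
\]
We have $b\ge\nu I$, and $b,c$ are bounded in $C^\beta$ by \eqref{R}. Theorem \ref{T1} and \eqref{R} give $\|w\|_\infty\le C\delta$ and $\|g\|_{C^\beta}\le C(\delta+[H_1-H_2]_{1,\mathcal K})$. The Schauder estimate \cite[Theorem 6.2]{GT} now yields
\[
\|w\|_{C^{2,\beta}}\le C(\|w\|_\infty+\|g\|_{C^\beta})\le C_*(\delta+[H_1-H_2]_{1,\mathcal K}).
\]
Insert this in the interpolation inequality $\|w\|_{C^2}\le\eta\|w\|_{C^{2,\beta}}+C_\eta\|w\|_\infty$ \cite[Lemma 6.35]{GT}, with $\eta=1/C_*$.
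\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
(i) For each $\eta>0$, the theorem on sums \cite[Theorem 3.2]{CIL} provides symmetric matrices $X,Y$ such that $H_1(x,D\phi+q,X)\le U_1$, $H_2(y,q,Y)\ge U_2$ and, for all $\xi,\xi'\in\R^n$,
\begin{equation}\label{sums}
\xi\cdot X\xi-\xi'\cdot Y\xi'\le\xi\cdot D^2\phi\,\xi+(\xi-\xi')\cdot Z(\xi-\xi')+\eta(|\xi|^2+|\xi'|^2).
\end{equation}
Evaluate coefficients with index $1$ at $(x,\alpha)$ and those with index $2$ at $(y,\alpha)$. Subtracting the two viscosity inequalities gives
\begin{equation}\label{diff}
\inf_\alpha\big\{\tr(a_2Y-a_1X)-f_1\cdot D\phi-(f_1-f_2)\cdot q-(\ell_1-\ell_2)\big\}\le U_1-U_2 .
\end{equation}
Let $\tau_i=(a_i-\frac\nu2I)^{1/2}\ge\sqrt{\nu/2}\,I$ and $\tau=\tau_1-\tau_2$. Taking the scalar product of the identity $a_1-a_2=\tau_1\tau+\tau\tau_2$ with $\tau$ shows that $\sqrt{2\nu}\,|\tau|\le\Delta_a$. The $n\times2n$ matrices
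\[
s_1=\big(\tau_1,\ \sqrt{\nu/2}\,I\big),\qquad s_2=\big(\tau_2,\ \sqrt{\nu/2}\,(I-2\zeta\otimes\zeta)\big)
\]
satisfy $s_is_i^T=a_i$ and $s_1-s_2=(\tau,\sqrt{2\nu}\,\zeta\otimes\zeta)$. Summing \eqref{sums} over their corresponding columns, we get
\[
\tr(a_1X-a_2Y)\le\tr(a_1D^2\phi)+\frac\kappa{2\nu}\Delta_a^2+2\nu\,\zeta\cdot Z\zeta+2nK\eta .
\]
Substitute this in \eqref{diff} and let $\eta\to0$.

\medskip
(ii) Fix $M>\|\ell_i\|_\infty$, and define $\mu$, $C_1$ and $\omega$ by
\[
2\nu\mu=1+\Big(\frac{L^2}{2\nu}+L\Big)\sqrt n,\qquad C_1=3e^{\mu\sqrt n},\qquad \omega(r)=C_1M\,\frac{1-e^{-\mu r}}{\mu}.
\]
Suppose that $v_i(x)-v_i(y)-\omega(|x-y|)$ is positive somewhere. Since $v_i$ is periodic and $\omega$ increases, the maximum is attained at a point with $0<r:=|x-y|\le\sqrt n$. Apply (i) to the pair $(v_i,v_i)$, with $\phi=0$, $\psi=\omega(|\cdot|)$, $\kappa=\omega'(r)/r$ and $\zeta=(x-y)/r$. As $\zeta\cdot Z\zeta=\omega''(r)=-\mu\omega'(r)$ and $\omega'(r)\ge3M$, we obtain
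\[
0\le\Big(\frac{L^2}{2\nu}+L\Big)r\,\omega'(r)+2M-2\nu\mu\,\omega'(r)\le2M-\omega'(r)<0,
\]
which is absurd. Hence $v_i(x)-v_i(y)\le\omega(|x-y|)\le C_1M|x-y|$. Let $M\downarrow\|\ell_i\|_\infty$.

\medskip
(iii) The sup-convolutions $\max_z\{w(\cdot+z)-k|z|^2\}$ are periodic semiconvex subsolutions of the same equation, and they converge uniformly to $w$ as $k\to\infty$. The conclusion passes to uniform limits by Fatou's lemma, so we may assume that $w$ is semiconvex. By Alexandrov's theorem \cite[Theorem 14.25]{V}, at almost every point $w$ has a second order expansion, whose Hessian $D^2w$ is also the differential of $Dw$. At such points $G(Dw,D^2w)\le\rho$ holds pointwise. Let $h(x)$ be the operator norm of $D^2w(x)$.

For $t\ge\rho$, let $\Gamma_t$ be the set of points $x$ that maximize $w-\frac t2|\cdot-y|^2$ over $\R^n$ for some $y\in\R^n$. Every point has an integer translate within distance $\sqrt n$ of $y$. Comparing $x$ with such translates of $x$ and of a maximum point of $w$, we find $|x-y|\le\sqrt n$ and $w(x)\ge\max w-nt$. Thus $\Gamma_t$ is closed, periodic and disjoint from
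\[
E_t:=\{w<\max w-nt\}.
\]

Since $w$ is semiconvex and touched from above at each $x\in\Gamma_t$, it is differentiable there, and it differs from its tangent plane by at most $S|\cdot-x|^2$, with $S$ independent of $x$. The tangent planes at $x,x'\in\Gamma_t$ therefore differ by at most $5S|x-x'|^2$ on the ball $B(x,|x-x'|)$, so $Dw$ is Lipschitz on $\Gamma_t$. The vertex is recovered by the Lipschitz map $y=T(x):=x-Dw(x)/t$. Every $y$ occurs, so the integer translates of $T(\Gamma_t\cap Q)$ cover $\R^n$. By the area formula \cite[Section 3.3]{EG}, the measure of a Lipschitz image is at most the integral of the Jacobian. Hence
\begin{equation}\label{area}
1\le\int_{\Gamma_t\cap Q}|\det P|\,dx,\qquad P:=I-D^2w/t .
\end{equation}

Almost everywhere on $\Gamma_t$ we have $P\ge0$ and $|Dw|\le nt$. If $b$ attains the minimum in $G(Dw,D^2w)$, then
\[
\nu\tr P\le\tr(bP)\le nK+(\rho+K|Dw|)/t\le2nK+1 .
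\]
Put $m=(2nK+1)/\nu\ge1$ and $N=(1+m)^n$. The eigenvalues of $P$ lie in $[0,m]$, so $h\le mt$. By convexity of $s\mapsto(1+s)^n$ on $[0,m]$,
\[
|\det P|\le\Big(1+\frac ht\Big)^n\le1+\frac Nm\,\frac ht .
\]
Therefore \eqref{area} gives
\[
|E_t|\le1-|\Gamma_t|\le\frac Nm\int_{Q\cap\{0<h\le mt\}}\frac ht\,dx .
\]
Now integrate against $dt/t$. The function $h$ cancels:
\[
\int_\rho^\infty|E_t|\,\frac{dt}t\le\frac Nm\int_{Q\cap\{h>0\}}h\int_{h/m}^\infty\frac{dt}{t^2}\,dx\le N .
\]
As $|E_t|$ is nonincreasing, $|E_t|\log(t/\rho)\le N$. The choice $t=e^{3N}\rho$ proves (iii), with $C_0=ne^{3N}$.
\end{proof}

\begin{Remark}\label{rem}
The form of the operators enters the proofs of Proposition \ref{P} and Theorem \ref{T1} only through \eqref{diff}. This inequality remains true if, in both operators, the maximum is replaced by a minimum, or by an inf-sup over two controls. In particular, Theorem \ref{T1} holds for Isaacs operators. Also, the proof of (i) does not use periodicity, and it allows $U_1$ to be a continuous function, evaluated at $x$ in the conclusion.
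\end{Remark}

\section{Rate of convergence for the homogenization problem}\label{s3}

For $\e\in(0,1)$, let $u^\e$ be the bounded solution of
\[
u^\e+H\Big(x,\frac x\e,Du^\e,D^2u^\e\Big)=0\quad\text{in }\R^n .
\]
Here $H(x,y,p,X)$ has the form \eqref{H}, with coefficients depending on $(x,y,\alpha)$. We assume (A1) and (A2), and that $a,f,\ell$ are periodic in $y$, bounded by $K$ and $L$-Lipschitz in $(x,y)$, uniformly in $\alpha$.

The effective operator $\Ho(x,p,X)$ is the ergodic constant of the cell problem
\begin{equation}\label{cell}
H(x,y,p,X+D^2_yv)=\Ho(x,p,X),\qquad v\text{ periodic},\qquad v(0)=0 .
\end{equation}
It is convex in $X$ and uniformly elliptic, and the effective equation
\[
u+\Ho(x,Du,D^2u)=0\quad\text{in }\R^n
\]
has a unique bounded solution $u$ \cite{Ev,AB}. By \cite{Sa}, $\|u\|_{C^{2,\theta}(\R^n)}$ is finite for some $\theta\in(0,1]$. Any such exponent is a rate of convergence \cite[Theorem 3.1]{M}.

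\begin{Theorem}\label{T3}
If $\theta\in(0,1]$ and $\|u\|_{C^{2,\theta}(\R^n)}<\infty$, then $\|u^\e-u\|_\infty\le M\e^\theta$ for all $\e\in(0,1)$, with $M$ independent of $\e$.
\end{Theorem}

The proof uses the perturbed test functions of Evans \cite{Ev}, made quantitative in \cite{CDI,CM,M}. We treat the parameter of the corrector as a free variable, so that one maximization suffices. No second derivative of the corrector is needed.

\begin{proof}
Constants $C$ are independent of $\e$ and of the parameter $\gamma$ below. The function
\[
\tilde\ell(z,y,\alpha)=\ell(z,y,\alpha)+f(z,y,\alpha)\cdot Du(z)+\tr\big(a(z,y,\alpha)D^2u(z)\big)-u(z)
\]
is bounded, Lipschitz in $y$ and $\theta$-H\"older in $z$. Let $v_z$ solve \eqref{cell} at $(z,Du(z),D^2u(z))$, and put $V_z(y)=\e^2v_z(y/\e)$ and $r=u^\e-u$. Then
\begin{align*}
\max_\alpha\big\{-\tr(a(x,\tfrac x\e,\alpha)D^2r)-f(x,\tfrac x\e,\alpha)\cdot Dr-\tilde\ell(x,\tfrac x\e,\alpha)\big\}&=-r(x),\\
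\max_\alpha\big\{-\tr(a(z,\tfrac y\e,\alpha)D^2V_z)-\tilde\ell(z,\tfrac y\e,\alpha)\big\}&=0 .
\end{align*}
Proposition \ref{P}(ii) and Theorem \ref{T1}, applied to the functions $v_z$, give
\begin{equation}\label{V}
|V_z|\le C\e^2,\qquad |V_z(y)-V_{z'}(y')|\le C\e|y-y'|+C\e^2|z-z'|^\theta .
\end{equation}

Fix $\gamma>0$ and write $\langle x\rangle=(1+|x|^2)^{1/2}$. The continuous function
\[
\Psi(x,y,z)=r(x)-V_z(y)-\frac{|x-y|^2}\e-\e^\theta|x-z|^2-\gamma\langle x\rangle
\]
tends to $-\infty$ at infinity, so it has a maximum point $(x,y,z)$. Comparing this point with $(x,x,z)$ and with $(x,y,x)$, and using \eqref{V}, we get
\[
|x-y|\le C\e^2,\qquad |x-z|\le C\e .
\]
Keep $z$ fixed. By Remark \ref{rem}, Proposition \ref{P}(i) applies to $r$ and $V_z$, with $\phi=\e^\theta|\cdot-z|^2+\gamma\langle\cdot\rangle$, $\psi=|\cdot|^2/\e$ and $\zeta=0$. We have
\[
\kappa=2/\e,\qquad \Delta_a\le C\e,\qquad |q|\le C\e,\qquad \Delta_f\le K,\qquad \Delta_\ell\le C\e^\theta,
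\]
and $|D\phi(x)|+|D^2\phi(x)|\le C(\e^\theta+\gamma)$. It follows that $r(x)\le C(\e^\theta+\gamma)$. Consequently, for every $x'\in\R^n$,
\[
r(x')-\gamma\langle x'\rangle-C\e^2\le\Psi(x',x',x')\le\Psi(x,y,z)\le C(\e^\theta+\gamma).
\]
Letting $\gamma\to0$ gives $r\le C\e^\theta$.

The functions $-r$ and $-V_z$ satisfy the same equations with $\min$ in place of $\max$ and $-\tilde\ell$ in place of $\tilde\ell$, and \eqref{V} is unchanged. By Remark \ref{rem}, the same argument gives $-r\le C\e^\theta$.
\end{proof}

\end{document}
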